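\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,stmaryrd}

\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\cur}[1]{\llbracket #1 \rrbracket}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}

\begin{document}

TITLE: A Short Proof of Regularity at Two-Sided Points of a $C^{1,\alpha}$ Tangentially Immersed Boundary.
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

ABSTRACT: Rosales proved that a co-dimension one area-minimizing current with $C^{1,\alpha}$ tangentially immersed boundary has smooth support near every boundary point at which some tangent cone is a hyperplane with constant orientation but non-constant multiplicity. We derive this theorem from the interior theory alone, without an excess decay estimate and without any earlier boundary regularity theorem. A two-point maximum principle shows that the sheets of the current coincide on each side of the boundary. A sign argument then shows that the current loses its boundary when all of its multiplicities are replaced by one.

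\section{Introduction}

The purpose of this paper is to give a short proof of the main theorem of \cite{R16}. Let $T$ be an $n$-dimensional area-minimizing locally rectifiable current in an open subset of $\R^{n+1}.$ Its boundary is \emph{$C^{1,\alpha}$ tangentially immersed at $x$} if near $x$ it is a finite sum of $C^{1,\alpha}$ submanifolds through $x,$ all with the same oriented tangent plane there. A cone is a \emph{hyperplane with constant orientation but non-constant multiplicity} if it is an oriented hyperplane carrying two different positive multiplicities on two complementary half-hyperplanes. Precise formulations are in Definitions \ref{immersed} and \ref{cone}.

The classical case is that of a single submanifold. Hardt and Simon \cite{HS79} proved full boundary regularity when this submanifold has multiplicity one, and White \cite{W83} allowed higher multiplicity. For several submanifolds, Rosales proved the following (Theorem 3.18 of \cite{R16}).

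{\bf Theorem \ref{main}:} \emph{Let $\partial T$ be $C^{1,\alpha}$ tangentially immersed at $x,$ with $\alpha \in (0,1].$ If one tangent cone of $T$ at $x$ is a hyperplane with constant orientation but non-constant multiplicity, then near $x$ the support of $T$ is a smooth minimal graph over that hyperplane, and $T$ is oriented by the upward normal of the graph.}

In \cite{R16} the boundary is assumed to be tangentially immersed at each of its points. We need this only at $x,$ so the submanifolds may cross elsewhere.

The proof in \cite{R16}, which is the only earlier one we know, has three stages. It starts from the partial regularity theorem of \cite{R15}, which adapts the excess decay argument of \cite{HS79} to show that $\spt T$ is a $C^{1,\beta}$ graph outside a cusp. It then classifies the tangent cones at nearby boundary points, and excludes sums of half-hyperplanes by following arcs in two-dimensional cross-sections. It ends with an induction on the number of submanifolds, whose first case is \cite{HS79} and \cite{W83}.

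We use none of these results. Besides general facts about currents, we quote only the interior results listed in Theorem \ref{interior}. The argument has two steps, which we now describe.

\subsection{Tangent Sheets}

Put $x=0,$ and let the tangent cone be $\R^{n},$ with its multiplicity jumping along $\R^{n-1}.$ Away from $\R^{n-1},$ the blow-ups of $T$ are sums of nearly horizontal graphs. The first step is to show that these graphs coincide. As in \cite{HS79} and \cite{R15}, the reason is a Hopf boundary point lemma. In those papers most of the work goes into making the sheets regular enough for that lemma to apply. We prove instead a Hopf lemma which needs no such preparation:

{\bf Lemma \ref{hopf}:} \emph{There is an explicit function $\varphi(x)=x_{n}+O(|x|^{1+\alpha})$ such that, where $\varphi>0,$ points $x,x'$ on different components of a minimizing hypersurface satisfy $|x-x'|^{2} \geq c\, \varphi(x) \varphi(x').$}

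Different sheets would therefore separate linearly, which the tangent cone forbids. The lemma is proved by differentiating $|x-x'|^{2}/(\varphi(x)\varphi(x'))$ twice at a minimum.

For $\varphi=x_{n}$ this quotient is a function of the hyperbolic distance in a half-space. Comparing minimal hypersurfaces through a conformally changed distance is a known idea. It is developed by Naff and Zhu in \S 6 of \cite{NZ24}, who trace it to Ilmanen \cite{I96}, and the hyperbolic case is used by Qiu and Yin \cite{QY26}; see also \cite{CM26} for the Euclidean distance. Pairing two tangent planes by a reflection is a familiar device in two-point arguments, for which see \cite{B14}. Our $\varphi$ is a modification of the classical barrier for the Hopf lemma in $C^{1,\alpha}$ domains (see \cite{AN22}), chosen to be strictly subharmonic on a minimal hypersurface whatever its tangent plane.

\subsection{The Reduced Current}

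Let $T^{\flat}$ be $T$ with every multiplicity replaced by one. As in the last stage of \cite{R16}, the theorem follows from interior regularity once we know that $\partial T^{\flat}=0.$ The first step shows that the multiplicities of $\partial T^{\flat}$ along the boundary submanifolds add up to zero. The second step, Lemma \ref{sign}, shows that none of them is negative. If one were, a positive combination of $T$ and $T^{\flat}$ would locally be a minimizing current without boundary, and interior regularity would force that multiplicity to vanish. The minimality of the combination comes from the standard decomposition into level sets; compare \cite{F74} and \cite{W83}.

\subsection{Applications and Future Work}

Theorem \ref{main} is the starting point for the results on boundaries with co-oriented mean curvature in \cite{R16} and \cite{R18}, which we do not revisit. For a single submanifold, our argument gives a short proof of one part of the Hardt--Simon theorem, namely regularity at points with a flat two-sided tangent cone. It does not classify boundary tangent cones. The corresponding two-sided problem for anisotropic energies is recorded as open in Remark 1.4 of \cite{NR26}. Our proof does not settle it, since we use the invariance of area under reflections.

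\subsection{Outline}

Notation is fixed in \S 2. In \S 3 we state the interior theory and prove the Hopf lemma. In \S 4 we carry out the two steps above and prove Theorem \ref{main}.

\section{Notation}

Throughout, $n \geq 2,$ $\alpha \in (0,1],$ and $\N$ is the set of positive integers.

\begin{itemize}
 \item Points of $\R^{n+1}$ are written $x=(z,w),$ with $z \in \R^{n-1}$ and $w=(x_{n},x_{n+1}).$ We set $\pi(x)=z$ and $r(x)=|w|.$ We identify $\R^{n-1}$ with $\{w=0\}$ and $\R^{n}$ with $\{x_{n+1}=0\}.$
 \item $B_{\rho}(x)$ and $B^{k}_{\rho}(x)$ are open balls in $\R^{n+1}$ and $\R^{k}.$ The trace of a quadratic form on a subspace $P$ is denoted by $\tr_{P}.$
 \item $\cur{M}$ is the current of an oriented submanifold $M,$ and $\E^{k}=\cur{\R^{k}}$ with the standard orientation. We let $\eta_{x,\rho}(\tilde{x})=(\tilde{x}-x)/\rho.$
 \item \emph{Rectifiable} means locally rectifiable with integer multiplicity. A rectifiable $n$-current $T$ has mass measure $\mu_{T}$ and orienting unit normal $\ast \vec{T},$ with the convention that $\E^{n}$ has normal $e_{n+1}.$ It is a \emph{cycle} in an open set $U$ if $\partial T=0$ in $U.$
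 \item The \emph{reduced current} $T^{\flat}$ has the same rectifiable set and orientation as $T,$ and multiplicity one. In particular $\spt T^{\flat}=\spt T.$
 \item $\reg T$ is the set of points of $\spt T$ near which $T$ is a multiple of a smooth embedded oriented hypersurface, and $\sing T=\spt T \setminus \reg T.$
 \item A rectifiable $n$-current $T$ is \emph{minimizing} in $U$ if $\mu_{T}(W) \leq \mu_{T+X}(W)$ for all open $W \subset\subset U$ and all rectifiable cycles $X$ with compact support in $W.$
 \item A \emph{tangent cone} of $T$ at $x$ is a cone which is the weak limit of $\eta_{x,\rho_{j}\#}T$ for some sequence $\rho_{j} \searrow 0.$
\end{itemize}

We shall use the Federer--Fleming compactness theorem and three other general facts.

\begin{itemize}
 \item \emph{Support theorem} (4.1.20 of \cite{F69}). If $R$ is a rectifiable $n$-current and $\HH^{n-1}(\spt \partial R)=0,$ then $\partial R=0.$
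 \item \emph{Constancy theorem} (4.1.31 of \cite{F69}). Let $R$ be a rectifiable $n$-current in $U.$ If $\partial R$ is supported in a connected, relatively closed, oriented $(n-1)$-dimensional $C^{1}$ submanifold $G$ of $U,$ then $\partial R$ is an integer multiple of $\cur{G}.$
 \item \emph{Decomposition theorem} (\S 27 of \cite{S83}). A rectifiable $n$-cycle $R$ in a ball equals $\partial(\E^{n+1} \res f)$ for an integer-valued $f \in BV_{loc},$ and
 \begin{equation} \label{decomposition}
 R=\sum_{i=-\infty}^{\infty} \partial \cur{\{f \geq i\}}, \qquad \mu_{R}=\sum_{i=-\infty}^{\infty} \mu_{\partial \cur{\{f \geq i\}}}.
 \end{equation}
 We call $f$ a \emph{primitive} of $R.$ Local primitives differ by constants, so a primitive exists in any simply connected open set in which $R$ is a cycle.
\end{itemize}

\section{Minimizing Currents Without Boundary}

The goal of this section is Lemma \ref{hopf}. We first state all the regularity theory that we shall assume.

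\begin{theorem} \label{interior} Let $T,$ $T'$ and $T_{1},T_{2},\ldots$ be minimizing cycles in an open set $U \subseteq \R^{n+1}.$
\begin{enumerate}
 \item[(a)] $\reg T$ is a minimal hypersurface, and $\HH^{n-2}(\sing T)=0.$ If $x \in \spt T$ and $B_{\rho}(x) \subseteq U,$ then $\mu_{T}(B_{\rho}(x)) \geq \HH^{n}(B^{n}_{\rho}(0)).$
 \item[(b)] If near $x \in \spt T$ the support of $T$ lies on one side of a smooth hypersurface through $x,$ then $x \in \reg T.$
 \item[(c)] If $\HH^{n-2}(\spt T \cap \spt T')=0,$ then $\spt T \cap \spt T'=\emptyset.$
 \item[(d)] Let the $T_{j}$ have locally uniformly bounded mass, and let $y \in U.$ If $T_{j} \rightarrow 0,$ then the $T_{j}$ vanish in a fixed neighborhood of $y$ for large $j.$

 If $y \in \R^{n}$ and $T_{j} \rightarrow q\E^{n}$ in $U$ with $q \in \N,$ then there is $s>0$ such that, for large $j,$ the restriction of $T_{j}$ to $B^{n}_{s}(y) \times (-s,s)$ is the sum of the upward oriented graphs of smooth solutions $u_{j,1} \leq \ldots \leq u_{j,q}$ of the minimal surface equation on $B^{n}_{s}(y).$ These functions tend uniformly to zero, and any two of the $q$ graphs are equal or disjoint.
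\end{enumerate}
\end{theorem}

For (a), (b) and (d) see Chapter 7 of \cite{S83}, especially \S\S 34--37. Part (d) is the compactness theorem and De Giorgi's regularity theorem applied to the terms of \eqref{decomposition}, followed by the classical strong maximum principle. Part (c) is the strict maximum principle of \cite{S87}, in the form given in \cite{I96}; we need it only when $n \geq 7.$

The next lemma collects some consequences. The \emph{leaves} of a minimizing cycle $T$ in $U$ are the closures in $U$ of the connected components of $\reg T.$

\begin{lemma} \label{pieces} Let $T$ be minimizing in $U,$ and let $R=T \res \lambda$ be rectifiable, where $\lambda \geq 0$ is a Borel function.
\begin{enumerate}
 \item[(a)] If $\lambda \leq 1,$ then $R$ is minimizing. In particular, $T^{\flat}$ is minimizing.
 \item[(b)] If $U$ is a ball and $R$ is a cycle, then $R$ is minimizing.
 \item[(c)] If $T$ is a cycle, then so is $T^{\flat},$ and every point of $\spt T$ has a neighborhood which meets exactly one leaf.
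\end{enumerate}
\end{lemma}

{\bf Proof:} Let $X$ be a rectifiable cycle with compact support in $W \subset\subset U.$ In case (a) we have $\mu_{T}=\mu_{R}+\mu_{T-R},$ and the claim follows from
$$\mu_{T}(W) \leq \mu_{T+X}(W) \leq \mu_{R+X}(W)+\mu_{T-R}(W).$$

In case (b) we may take $W$ to be a ball. Let $f$ be a primitive of $R,$ and let $g$ be the primitive of $X$ with compact support in $W.$ There is no cancellation in \eqref{decomposition}, so each $\partial \cur{\{f \geq i\}}$ is carried by the rectifiable set of $T$ and has the orientation of $T.$ It has multiplicity one, and so it is minimizing by (a). Hence
$$\mu_{R}(W)=\sum_{i} \mu_{\partial \cur{\{f \geq i\}}}(W) \leq \sum_{i} \mu_{\partial \cur{\{f+g \geq i\}}}(W)=\mu_{R+X}(W).$$

For (c), let $M$ be any union of components of $\reg T.$ Then $\partial \cur{M}$ is supported in $\sing T,$ so $\cur{M}$ is a minimizing cycle by the support theorem and (a). Taking $M=\reg T$ gives the first claim. The lower mass bound of Theorem \ref{interior}(a), applied to each component, shows that the leaves form a locally finite family; in particular they cover $\spt T.$ Two leaves can meet only in $\sing T,$ so they are disjoint by Theorem \ref{interior}(c). $\square$

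We now define the weight for the Hopf lemma. Set
\begin{equation} \label{weight}
\begin{gathered}
\delta=\frac{\alpha}{2n}, \qquad \varphi(x)=x_{n}+r(x)^{1+\alpha}-\delta |x|^{1+\alpha}, \\
K=\{ x: |x| \leq 1, \ \varphi(x) \geq 0 \}.
\end{gathered}
\end{equation}
In the closed unit ball, $\varphi \leq 2r$ and $|D\varphi| \leq 4.$ Where $r>0$ we also have
\begin{equation} \label{hessian}
\|D^{2}\varphi\| \leq 2r^{\alpha-1} \quad \text{and} \quad \tr_{P} D^{2}\varphi \geq \frac{\alpha}{2}\, r^{\alpha-1} \ \text{ for every hyperplane } P.
\end{equation}
Indeed, the Hessians of $r^{1+\alpha}$ and $|x|^{1+\alpha}$ both have eigenvalues in $[0,(1+\alpha)r^{\alpha-1}].$ The first Hessian is at least $\alpha(1+\alpha)r^{\alpha-1}$ on unit vectors of $\{0\} \times \R^{2},$ and every hyperplane contains such a vector. Thus $\tr_{P}D^{2}\varphi \geq (1+\alpha)(\alpha-n\delta)r^{\alpha-1}.$

\begin{lemma} \label{hopf} Let $\Omega$ be an open set containing $K \setminus \{0\},$ and let $T$ be a minimizing cycle in $\Omega.$ There is $c>0$ such that
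$$|x-x'|^{2} \geq c\, \varphi(x)\varphi(x')$$
whenever $x,x' \in K$ lie on different leaves of $T.$
\end{lemma}

{\bf Proof:} Let $\PP$ be the set of pairs of points lying on different leaves. By Lemma \ref{pieces}(c), $\PP$ is closed in $\Omega \times \Omega,$ is open in $\spt T \times \spt T,$ and misses the diagonal. Since $K \cap \partial B_{1}(0)$ is a compact subset of $\Omega,$ there is $d_{0}>0$ such that $|x-x'| \geq d_{0}$ for all $(x,x') \in \PP$ with $x$ or $x'$ in $K \cap \partial B_{1}(0).$ Let
$$c=\min \{ d_{0}^{2}/4, \ \alpha/2500 \},$$
and suppose that the lemma fails for this $c.$

First, we find an interior minimum. For small $\tau>0$ and $\psi=\varphi-\tau,$ the function
$$\Psi(x,x')=\frac{|x-x'|^{2}}{\psi(x)\psi(x')}$$
has infimum less than $c$ over the pairs in $\PP \cap (K \times K)$ with $\psi(x),\psi(x')>0.$ The set $K \cap \{\psi \geq 0\}$ is a compact subset of $\Omega,$ so $|x-x'|$ has a positive lower bound over these pairs. Hence $\Psi \rightarrow \infty$ as $\psi(x)\psi(x') \rightarrow 0,$ and the infimum is attained at some pair $(x,x').$ Since $\psi \leq 2,$ we have $|x-x'|^{2}<4c \leq d_{0}^{2},$ so both points lie in $B_{1}(0).$ Thus $(x,x')$ is a local minimum of $\Psi$ on $\spt T \times \spt T.$

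By symmetry we may assume $\psi(x') \leq \psi(x).$ Write $d=|x'-x|,$ $e=(x'-x)/d,$ and $r=r(x).$ Then
\begin{equation} \label{close}
d \leq \sqrt{c}\, \psi(x) \leq \psi(x)/50 \quad \text{and} \quad \psi(x) \leq 2r.
\end{equation}
The segment from $x$ to $x'$ therefore stays at distance at least $r/2$ from $\R^{n-1},$ and $\|D^{2}\varphi\| \leq 4r^{\alpha-1}$ along it.

Second, we show that the tangent planes at $x$ and $x'$ are almost mirror images. The gradients of $\log \Psi$ in $x$ and in $x'$ are $-\xi/(d\,\psi(x))$ and $\xi'/(d\,\psi(x')),$ where
$$\xi=2\psi(x)e+d\,D\varphi(x), \qquad \xi'=2\psi(x')e-d\,D\varphi(x').$$
As $|D\varphi| \leq 4,$ both $\xi$ and $\xi'$ have length at least $2\psi(x)-12d \geq \psi(x)>0.$ So near $x$ the support of $T$ lies on one side of a smooth level hypersurface of $\Psi(\cdot,x'),$ and likewise near $x'.$ By Theorem \ref{interior}(b) both points are regular, with tangent planes $P=\xi^{\perp}$ and $P'=(\xi')^{\perp}.$

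Let $\sigma v=v-2(v \cdot e)e$ be the reflection in $e^{\perp}.$ Then
$$\xi'+\sigma\xi=2\big[ \varphi(x')-\varphi(x)-D\varphi(x) \cdot (x'-x) \big]e-d\big[ D\varphi(x')-D\varphi(x) \big],$$
so $|\xi'+\sigma\xi| \leq 8r^{\alpha-1}d^{2}$ by Taylor's theorem. The unit normals $\nu=-\sigma\xi/|\xi|$ of $\sigma P$ and $\nu'=\xi'/|\xi'|$ of $P'$ thus satisfy $|\nu-\nu'| \leq 16r^{\alpha-1}d^{2}/\psi(x).$ Let $O$ be the rotation which takes $\nu$ to $\nu'$ and fixes all vectors orthogonal to both. Choose an orthonormal basis $v_{1},\ldots,v_{n}$ of $P.$ The vectors $v_{i}'=O\sigma v_{i}$ form an orthonormal basis of $P',$ and by \eqref{close}
\begin{equation} \label{frames}
\sum_{i=1}^{n} |v_{i}'-\sigma v_{i}|^{2}=|\nu-\nu'|^{2} \leq 256\, c\, r^{2\alpha-2}d^{2}.
\end{equation}

Third, we take second derivatives. For $v \in P$ and $v' \in P',$ the relations $\xi \cdot v=\xi' \cdot v'=0$ say that
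$$\frac{D\varphi(x) \cdot v}{\psi(x)}=-\frac{2\,e \cdot v}{d}, \qquad \frac{D\varphi(x') \cdot v'}{\psi(x')}=\frac{2\,e \cdot v'}{d}.$$
Hence the Hessian of $\log \Psi$ at $(x,x')$ in the direction $(v,v')$ equals
$$\begin{aligned}
\frac{2}{d^{2}} \Big[ |v'-v|^{2} & -2\big(e \cdot (v'-v)\big)^{2}+2(e \cdot v)^{2}+2(e \cdot v')^{2} \Big] \\
& -\frac{D^{2}\varphi(x)(v,v)}{\psi(x)}-\frac{D^{2}\varphi(x')(v',v')}{\psi(x')}.
\end{aligned}$$
The expression in square brackets is $|v'-v|^{2}+4(e \cdot v)(e \cdot v')=|v'-\sigma v|^{2}.$

For each $i,$ move $x$ and $x'$ along the geodesics of $\reg T$ with initial velocities $v_{i}$ and $v_{i}'.$ The second derivative of $\log \Psi$ at time zero is non-negative. When we sum over $i,$ the accelerations add up to the mean curvature vectors at $x$ and $x',$ which vanish. Using \eqref{hessian}, \eqref{close} and \eqref{frames}, we obtain
$$\begin{aligned}
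0 & \leq \frac{2}{d^{2}} \sum_{i=1}^{n} |v_{i}'-\sigma v_{i}|^{2}-\frac{\tr_{P}D^{2}\varphi(x)}{\psi(x)}-\frac{\tr_{P'}D^{2}\varphi(x')}{\psi(x')} \\
& \leq 512\, c\, r^{2\alpha-2}-\frac{\alpha}{4}\, r^{\alpha-2}.
\end{aligned}$$
The last line is negative, because $r \leq 1$ and $c \leq \alpha/2500.$ This is a contradiction. $\square$

\section{Tangentially Immersed Boundary}

We now turn to currents with boundary. The following two definitions come from \S 3 of \cite{R16}, except that we state the first at a single point.

\begin{definition} \label{immersed} We say that $\partial T$ is \emph{$C^{1,\alpha}$ tangentially immersed at} $x \in \spt \partial T$ if, after translating $x$ to $0$ and rotating, in a neighborhood of $0$ we have
\begin{equation} \label{boundary}
\partial T=\sum_{\ell=1}^{N} m_{\ell} \cur{\Gamma_{\ell}}, \qquad \Gamma_{\ell}=\{ (z,w_{\ell}(z)) \}.
\end{equation}
Here $N,m_{1},\ldots,m_{N} \in \N,$ each $w_{\ell}$ is an $\R^{2}$-valued $C^{1,\alpha}$ function with $w_{\ell}(0)=0$ and $Dw_{\ell}(0)=0,$ and each graph $\Gamma_{\ell}$ carries the orientation lifted from $(-1)^{n}\E^{n-1}.$
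\end{definition}

\begin{definition} \label{cone} A \emph{hyperplane with constant orientation but non-constant multiplicity} is a rotation of
\begin{equation} \label{C}
\C=(m+\theta)\, \E^{n} \res \{x_{n}>0\}+\theta\, \E^{n} \res \{x_{n}<0\}, \qquad m,\theta \in \N.
\end{equation}
\end{definition}

For the next two lemmas, suppose that $T$ is minimizing, that \eqref{boundary} holds near $0,$ and that $T_{j}=\eta_{0,\rho_{j}\#}T$ converges to a cone as in Definition \ref{cone} for some $\rho_{j} \searrow 0.$ The boundary of this cone is $\lim \partial T_{j},$ a positive multiple of $(-1)^{n}\E^{n-1}.$ So after a rotation about $\R^{n-1},$ which preserves the form of \eqref{boundary}, we have $T_{j} \rightarrow \C.$ After a dilation, $T$ is minimizing and satisfies \eqref{boundary} in
$$V=\{ (z,w): |z|<2, \ |w|<2 \},$$
and with $\delta$ as in \eqref{weight}
\begin{equation} \label{cusp}
|Dw_{\ell}(z)| \leq \frac{\delta}{4}|z|^{\alpha}, \qquad |w_{\ell}(z)| \leq \frac{\delta}{4}|z|^{1+\alpha} \qquad \text{for } |z|<2.
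\end{equation}
We regard $T$ as a current in $V.$

The $T_{j}$ have locally uniformly bounded mass, by the usual cone comparison. Indeed, let $\mu(\rho)=\mu_{T}(B_{\rho}(0)).$ Comparing $T \res B_{\rho}(0)$ with the cone over its boundary and using \eqref{cusp} gives $\mu(\rho) \leq \frac{\rho}{n}\mu'(\rho)+C\rho^{n+\alpha}$ for almost every $\rho<1.$ Thus $\rho^{-n}\mu(\rho)+\frac{nC}{\alpha}\rho^{\alpha}$ is non-decreasing.

The first lemma says that the sheets of $T_{j}$ coincide on each side of $\R^{n-1}.$

\begin{lemma} \label{collapse} $T_{j}^{\flat} \rightarrow \E^{n}$ in $\R^{n+1} \setminus \R^{n-1}.$
\end{lemma}

{\bf Proof:} It is enough to prove convergence near each $y \notin \R^{n-1}.$ By \eqref{cusp}, the $T_{j}$ are cycles in a fixed ball about $y$ for large $j,$ so Theorem \ref{interior}(d) applies. If $y \notin \R^{n},$ the $T_{j}$ eventually vanish near $y.$ If $y \in \R^{n},$ then near $y$ the current $T_{j}$ is the sum of the graphs of $u_{j,1} \leq \ldots \leq u_{j,q},$ where $q \in \{\theta,m+\theta\}$ is positive. It suffices to show that $u_{j,1}(y)=u_{j,q}(y)$ for large $j.$ We assume $y_{n}>0.$ For $y_{n}<0,$ replace $x_{n}$ by $-x_{n}$ in the definitions of $\varphi,$ $K$ and the set $\Omega$ below.

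Let
$$\Omega=\Big\{ x \in V: x_{n}+r(x)>\frac{\delta}{2}|z|^{1+\alpha} \Big\}.$$
This open set misses $\spt \partial T,$ by \eqref{cusp}. It contains $K \setminus \{0\},$ because $x_{n}+r(x) \geq \delta|x|^{1+\alpha}$ on $K.$ It is simply connected, since $(z,w) \mapsto (tz,w)$ for $0 \leq t \leq 1$ deforms it onto a disk slit along a radius. So $T$ is a minimizing cycle in $\Omega,$ and has a primitive $f$ there.

Consider the regular points $a_{j}=\rho_{j}(y,u_{j,1}(y))$ and $b_{j}=\rho_{j}(y,u_{j,q}(y))$ of $T.$ We have $|a_{j}-b_{j}|=o(\rho_{j}),$ while $\varphi=\rho_{j}(y_{n}+o(1))$ on the vertical segment joining them. For large $j$ this segment lies in $K \setminus \{0\},$ and Lemma \ref{hopf} shows that $a_{j}$ and $b_{j}$ belong to the same component $M$ of $\reg T \cap \Omega.$

The function $f$ is locally constant off $\spt T.$ Its value on the side of $M$ into which $\ast\vec{T}$ points is therefore locally constant along $M,$ hence constant. Thus $f$ takes the same value just above $a_{j}$ as just above $b_{j}.$ On the other hand, all the graphs are oriented upward, so the jumps of $f$ across them are non-zero and have the same sign. This is possible only if $a_{j}=b_{j}.$ $\square$

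By Lemma \ref{pieces}(c), applied away from $\spt \partial T,$ the current $Z=\partial T^{\flat}$ is supported in $\Gamma_{1} \cup \ldots \cup \Gamma_{N}.$ The projection $\pi$ is proper on this set, so $\pi_{\#}Z$ is a well-defined current in $B^{n-1}_{2}(0).$ The second lemma says that $Z$ cannot disappear under this projection.

\begin{lemma} \label{sign} If $\pi_{\#}Z=0,$ then $Z=0.$
\end{lemma}

{\bf Proof:} Suppose $Z \neq 0.$ We first find a ball over which $Z$ is non-zero and the graphs are disjoint or equal. Choose $x \in \spt Z$ for which $I(x)=\{\ell: x \in \Gamma_{\ell}\}$ has the fewest elements. For $\tilde{x} \in \spt Z$ near $x$ we have $I(\tilde{x}) \subseteq I(x),$ and so $I(\tilde{x})=I(x).$ Thus near $x$ the support of $Z$ lies in a single $\Gamma_{\ell}.$ By the constancy theorem it contains a neighborhood of $x$ in $\Gamma_{\ell},$ so $\pi(\spt Z)$ contains a non-empty open set $A.$

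Choose $z \in A$ for which the number of pairs $(\ell,\ell')$ with $w_{\ell}(z) \neq w_{\ell'}(z)$ is largest. On a small ball $A' \subseteq A$ about $z$ these pairs remain unequal, and so the other pairs remain equal. Over $A',$ then, $\spt \partial T$ is a disjoint union of graphs $G_{1},\ldots,G_{p},$ oriented as in Definition \ref{immersed}. By the constancy theorem, over $A'$ we have
$$\partial T=\sum_{i=1}^{p} m_{i}' \cur{G_{i}}, \qquad Z=\sum_{i=1}^{p} k_{i} \cur{G_{i}},$$
where $m_{i}' \in \N$ and the $k_{i}$ are integers, not all zero.

Since $\pi_{\#}Z=0,$ the $k_{i}$ add up to zero, so some $k_{i}$ is negative. In a small ball $B$ centered on $G_{i},$ the current
$$R=|k_{i}|\,T+m_{i}'\,T^{\flat}$$
is a cycle. It is minimizing by Lemma \ref{pieces}(b), and so $R^{\flat}$ is a cycle in $B$ by Lemma \ref{pieces}(c). But $R^{\flat}=T^{\flat},$ whose boundary in $B$ is $k_{i}\cur{G_{i}} \neq 0.$ This is a contradiction. $\square$

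We can now state and prove the theorem.

\begin{theorem} \label{main} Let $U \subseteq \R^{n+1}$ be open, let $\alpha \in (0,1],$ and let $T$ be a minimizing $n$-current in $U.$ Suppose that $\partial T$ is $C^{1,\alpha}$ tangentially immersed at $x \in \spt \partial T,$ and that some tangent cone of $T$ at $x$ is a hyperplane with constant orientation but non-constant multiplicity. Then there are $\rho \in (0,\dist(x,\partial U)),$ a rotation $Q,$ and a solution $u \in C^{\infty}(B^{n}_{\rho}(0))$ of the minimal surface equation, with $u(0)=0$ and $Du(0)=0,$ such that
$$\spt T \cap B_{\rho}(x)=\big( x+Q(\graph u) \big) \cap B_{\rho}(x).$$
On this set, $T$ is oriented by
$$\ast\vec{T}\big( x+Q(y,u(y)) \big)=Q\left( \frac{(-Du(y),1)}{\sqrt{1+|Du(y)|^{2}}} \right).$$
\end{theorem}

{\bf Proof:} Normalize $T$ as above, and let $Z=\partial T^{\flat}.$ The current $\pi_{\#}Z$ has top dimension and no boundary in $B^{n-1}_{2}(0),$ so it equals $k\E^{n-1}$ there for a constant $k.$ To compute $k,$ let
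$$\omega=\zeta(z)\chi(w)\, dz_{1} \wedge \ldots \wedge dz_{n-1},$$
where $\zeta$ and $\chi$ are smooth with compact support, $\int \zeta=1,$ and $\chi=1$ near $w=0.$ By \eqref{cusp}, for large $j$ we have $\chi=1$ near the part of $\spt \partial T_{j}^{\flat}$ lying over $\spt \zeta.$ Dilations do not change $k,$ and $d\omega$ is supported away from $\R^{n-1}.$ Lemma \ref{collapse} therefore gives
$$k=\partial T_{j}^{\flat}(\omega)=T_{j}^{\flat}(d\omega) \longrightarrow \E^{n}(d\omega)=0.$$
Hence $Z=0$ by Lemma \ref{sign}, and $T^{\flat}$ is a minimizing cycle in $V$ by Lemma \ref{pieces}(a).

The cycles $T_{j}^{\flat}$ have locally uniformly bounded mass. By the compactness theorem, every subsequential limit is rectifiable. Such a limit agrees with $\E^{n}$ outside the $\HH^{n}$-null set $\R^{n-1},$ so $T_{j}^{\flat} \rightarrow \E^{n}$ in all of $\R^{n+1}.$ Theorem \ref{interior}(d), with $y=0$ and $q=1,$ now shows that near $0$ the current $T^{\flat}$ is the upward oriented graph of a smooth solution $u$ of the minimal surface equation. Since $0 \in \spt T^{\flat}$ and $T_{j}^{\flat} \rightarrow \E^{n},$ we have $u(0)=0$ and $Du(0)=0.$ The theorem follows, because $T$ and $T^{\flat}$ have the same support and the same orientation. $\square$

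\end{document}
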